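\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_t^{\perp}}
\newcommand{\px}{\partial_x}
\newcommand{\ps}{\partial_s}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title[Curvature flow of triods with misorientations]{Long time behavior for a curvature flow of triods with lattice misorientations: large data and the optimal angle threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three grain boundaries that move by curvature and meet under the Herring condition, with surface tensions determined by evolving lattice misorientations. Kagaya, Mizuno and Takasao proved convergence to the Steiner triod for data close to equilibrium in $H^2$. We replace the smallness of the curvature by a scale invariant condition: the turning of the initial triod, plus an explicit misorientation term, is less than $2\pi/3$. The constant $2\pi/3$ is optimal. For every small nonzero misorientation we construct a flow with turning just above it, or less, that stays embedded and loses no curve, but whose curvature blows up in finite time. We also prove uniqueness for $H^2$ data.
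\end{abstract}

\maketitle

\section{Introduction}

In the Mullins--Herring description of a planar polycrystal, the grain boundaries move by curvature and their tensions balance at triple junctions. The tension of a boundary depends on the mismatch between the lattices on its two sides. Kinderlehrer and Liu \cite{KL} treated this misorientation as a parameter, and Epshteyn, Liu and Mizuno \cite{ELM} let it evolve by the gradient flow of the energy. We consider the resulting system for one junction, in the form studied by Kagaya, Mizuno and Takasao \cite{KMT}.

Fix three non-collinear points $P_1,P_2,P_3\in\R^2$. A \emph{triod} $\Gamma$ consists of three regular curves $\Gamma^j$ running from a common point $a$ to $P_j$. We view it as a map from an abstract tree into the plane, and call it \emph{embedded} if this map is injective. Let $L_j$, $\tau_j$ and $\kappa_j$ be the length, unit tangent and curvature of $\Gamma^j$. For lattice orientations $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\R^3$ put
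\[
\Delta_j=\alpha_{j-1}-\alpha_j,\qquad \sigma_j=\sigma(\Delta_j),\qquad E=\sum_{j=1}^3\sigma_jL_j,
\]
where $\sigma$ is a given function and indices are taken modulo $3$. With $V_j$ the normal velocity of $\Gamma^j_t$, the system is
\begin{align}
&V_j=\sigma_j\kappa_j\quad\text{on }\Gamma^j_t,\label{eq-curve}\\
&\dot\alpha_j=-\gamma\{\sigma'(\Delta_{j+1})L_{j+1}-\sigma'(\Delta_j)L_j\},\label{eq-alpha}\\
&\sigma_1\tau_1+\sigma_2\tau_2+\sigma_3\tau_3=0\quad\text{at }a(t).\label{eq-herring}
\end{align}
We use the assumptions of \cite{KMT}.
\begin{itemize}
\item[(A1)] $\gamma>0$, and $\sigma$ is smooth and positive on $\R$.
\item[(A2)] All angles of the triangle $P_1P_2P_3$ are less than $2\pi/3$.
\item[(A3)] $\sigma'(0)=0$ and $\sigma''>0$.
\end{itemize}
Under these assumptions the equilibria are given by the Steiner triod with equal orientations. We denote their energy by $E_\infty$.

Constant $\sigma$ gives the classical network flow. Its local theory is developed in \cite{BR,MNT,GMP}. Magni, Mantegazza and Novaga \cite{MMN} proved that an embedded triod in a strictly convex domain, with end points on the boundary, either has a curve whose length is not bounded away from zero or converges to the Steiner triod. Their proof uses Huisken's monotonicity formula, which does not carry over to curves with different coefficients $\sigma_j$. For \eqref{eq-curve}--\eqref{eq-herring}, the best result known to us is the perturbative one in \cite[Theorem 1.2]{KMT}: a global, exponentially convergent flow exists if the energy excess, the misorientations and $\int\kappa^2\,ds$ are all sufficiently small at $t=0$. Uniqueness for $H^2$ data is left open there. Our aim is to find out how far the smallness can be removed.

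A pair $(\Gamma,\alpha)$ is \emph{admissible} if the curves are of class $H^2$, \eqref{eq-herring} holds, and no two tangents at $a$ are parallel. A \emph{flow} on $[0,T)$ is a family of admissible pairs which, in the constant speed parametrization, is continuous in $H^2\times\R^3$, and is smooth and solves the system for $t>0$. The \emph{chord-arc constant} $K(\Gamma)\in[1,\infty]$ is the supremum, over pairs of distinct points of the tree, of their distance along $\Gamma$ divided by their distance in the plane. Our first result gives well-posedness and a continuation criterion that involves no curvature.

\begin{thm}\label{thm:exists}
Assume {\rm(A1)}. Every admissible pair generates a unique flow on a maximal interval $[0,T)$. If $T<\infty$, then one of the following holds.
\begin{itemize}
\item[(i)] $\limsup_{t\to T}K(\Gamma_t)=\infty$.
\item[(ii)] $\int_{\Gamma_t}\kappa^2ds$ stays bounded, and $L_j(t)\to0$ as $t\to T$ for exactly one $j$.
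\end{itemize}
\end{thm}

To state the main result, define the \emph{turning} of a triod by
\[
\omega(\Gamma)=\max_{X\in\Gamma}\int_a^X\kappa\,ds-\min_{X\in\Gamma}\int_a^X\kappa\,ds,
\]
where the signed curvature is integrated along the curve containing $X$. This quantity is scale invariant, and a bound on it gives no bound on any $L^p$ norm of $\kappa$. We measure the misorientations by
\begin{equation}\label{def-W}
\begin{gathered}
D(\alpha)=\max_j|\Delta_j|,\qquad
q(\alpha)=1+\frac1{\sigma(0)}\int_0^{D(\alpha)}\max_{[-r,r]}|\sigma'|\,dr,\\
W(\alpha)=8\Bigl(\arcsin\frac{q(\alpha)}2-\frac\pi6\Bigr),
\end{gathered}
\end{equation}
with $W=\infty$ if $q\ge\sqrt2$. If $\sigma$ is even and convex, then $q=\max_j\sigma_j/\sigma(0)$. As $q$ runs through $[1,\sqrt2)$, $W$ runs through $[0,2\pi/3)$.

\begin{thm}\label{thm:global}
Assume {\rm(A1)--(A3)}. Let $(\Gamma_0,\alpha^0)$ be admissible with
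\begin{equation}\label{main-cond}
\omega(\Gamma_0)+W(\alpha^0)<\frac{2\pi}3 .
\end{equation}
Then $\Gamma_t$ is embedded and $\int_{\Gamma_t}\kappa^2ds$ is bounded on $[0,T)$. Either $T<\infty$ and one length tends to zero, or $T=\infty$. In the second case $\Gamma_t$ converges exponentially to the Steiner triod in every $C^k$ norm, and each $\alpha_j(t)$ converges exponentially to $(\alpha^0_1+\alpha^0_2+\alpha^0_3)/3$. The second case holds under either of the following conditions.
\begin{itemize}
\item[(a)] Each $P_j$ is the vertex of a closed sector that contains $\Gamma_0$ and has opening less than $2\pi/3-W(\alpha^0)/4$.
\item[(b)] $E(0)<\sigma(0)\min_j\sum_k|P_j-P_k|$.
\end{itemize}
\end{thm}

Since $\omega\le\int|\kappa|\,ds$, the data of \cite[Theorem 1.2]{KMT} satisfy \eqref{main-cond} and (b). If the triangle $P_1P_2P_3$ is not obtuse and contains $\Gamma_0$, then (a) follows from \eqref{main-cond}. In general the collapse of a curve does occur under \eqref{main-cond}; see Remark \ref{rmk:collapse}.

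In view of \cite{MMN}, one would like to replace the bound on $\omega$ by embeddedness, at least for small misorientations. This is impossible, even if embeddedness is assumed during the whole evolution.

\begin{thm}\label{thm:blowup}
Assume {\rm(A1)--(A3)} and let $\varepsilon>0$. There is $d>0$ such that, for every $\alpha^0$ with $0<D(\alpha^0)<d$, there is an admissible pair $(\Gamma_0,\alpha^0)$ with the following properties.
\begin{itemize}
\item[(i)] $\Gamma_0$ lies in the triangle $P_1P_2P_3$, $\omega(\Gamma_0)<2\pi/3+\varepsilon$, and $E(0)<E_\infty+\varepsilon$.
\item[(ii)] On $[0,T)$ the triod $\Gamma_t$ is embedded, the lengths are bounded away from zero, and the angles at the junction are within $\varepsilon$ of $2\pi/3$.
\item[(iii)] $T<\infty$, and $\int_{\Gamma_t}\kappa^2ds\to\infty$ as $t\to T$.
\end{itemize}
\end{thm}

Thus $2\pi/3$ is the optimal constant in \eqref{main-cond}, for every $\sigma$, $\gamma$ and $P_j$ satisfying (A1)--(A3). Moreover the theorem of \cite{MMN}, which is the case $D(\alpha^0)=0$, fails for every sufficiently small $D(\alpha^0)>0$. The term $W$ has the right order, since it cannot be replaced by $W/6$ (Remark \ref{rmk:W}). We do not determine its best form, and we do not treat equality in \eqref{main-cond}.

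The proofs are based on the tangent angle, shifted on each curve so as to be continuous at the junction. For equal tensions such a function was used by Ilmanen, Neves and Schulze \cite{INS} in weighted monotonicity formulas. We show that for unequal, time-dependent tensions it satisfies Caccioppoli inequalities with cut-off functions defined in the plane. Moser's method \cite{Mo} then takes the place of the monotonicity formula. For Theorem \ref{thm:blowup} we let the junction run along a narrow curved channel between two of the curves, while the channel closes because its walls move at different speeds. The singular flow is found at a threshold in a one-parameter family, a device familiar from degenerate neckpinches \cite{AAG}.

Among related works, \cite{GKS} proves stability of triods with a Neumann condition by the energy method, and \cite{PP,GNP} prove stability of minimal networks and of anisotropic triods by \L ojasiewicz--Simon inequalities. When \eqref{eq-herring} is replaced by junction drag, straight boundaries are studied in \cite{ELM,ELM2}, and local existence for curved boundaries is proved in \cite{YE}. The classical flow is surveyed in \cite{MNPS}.

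Section \ref{sec:local} contains the local theory. Section \ref{sec:geom} collects maximum principles and estimates of the misorientations. Theorems \ref{thm:exists}, \ref{thm:global} and \ref{thm:blowup} are proved in Sections \ref{sec:holder}, \ref{sec:long} and \ref{sec:blowup}, respectively. Assumption (A1) is in force throughout.

\section{Local existence theory in $H^2$}\label{sec:local}

\subsection{The angle function and geometric identities}

Identify $\R^2$ with $\mathbb C$ and write $\tau_j=e^{i\Theta_j}$, $\nu_j=i\tau_j$ and $\kappa_j=\ps\Theta_j$. The arc length $s$ increases from $a$ to $P_j$. Let $\theta_j\in(0,\pi)$ be the angle at $a$ between the two curves other than $\Gamma^j$. By \eqref{eq-herring}, $\pi-\theta_j$ is the angle opposite to $\sigma_j$ in the triangle with sides $\sigma_1,\sigma_2,\sigma_3$. Hence $\theta_j$ is a smooth function of $\alpha$. After a reflection we may assume that $\tau_1,\tau_2,\tau_3$ are in counterclockwise order at $a$. Put
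\[
\beta_1=\theta_2-\pi,\qquad\beta_2=\pi-\theta_1,\qquad\beta_3=\pi,\qquad u=\Theta_j-\beta_j\quad\text{on }\Gamma^j .
\]
We choose the branches of $\Theta_j$ so that $u$ is continuous on the tree and in time. Then $\ps u=\kappa$ and $\omega(\Gamma)=\osc u$.

Let $\pn$ be the time derivative along normal trajectories, and let $X$ be the position vector. The following formulas are standard; compare \cite[Sections 2, 4 and 5]{KMT}. On $\Gamma^j_t$,
\begin{equation}\label{heat}
\pn X=\sigma_j\ps^2X,\qquad\pn\Theta_j=\sigma_j\ps^2\Theta_j,\qquad\pn\kappa=\sigma_j(\ps^2\kappa+\kappa^3).
\end{equation}
The boundary conditions give
\begin{equation}\label{bc}
\kappa_j=0\ \text{ at }P_j,\qquad \dot a\cdot\nu_j=\sigma_j\kappa_j\ \text{ and }\ \sum_j\sigma_j^2\kappa_j=0\ \text{ at }a.
\end{equation}
For a function $F$ on the moving curve,
\begin{equation}\label{transport}
\frac d{dt}\int_{\Gamma^j_t}F\,ds=\int_{\Gamma^j_t}(\pn F-\sigma_j\kappa^2F)\,ds-(F\,\dot a\cdot\tau_j)\big|_a .
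\end{equation}
We set
\[
Z=\sum_j\sigma_j^2\int_{\Gamma^j_t}\kappa^2ds,\qquad
Y=\sum_j\sigma_j^3\int_{\Gamma^j_t}(\ps\kappa)^2ds,\qquad
b=\max_j\max\{|\dot\sigma_j|,|\dot\beta_j|\}.
\]
Taking $F=1$ in \eqref{transport} gives
\begin{equation}\label{dissipation}
\dot E=-Z-|\dot\alpha|^2/\gamma .
\end{equation}

We say that a flow is \emph{controlled by} $\Lambda\ge2$ on a time interval if there
\[
\Lambda^{-1}\le\sigma_j\le\Lambda,\qquad L_j\le\Lambda,\qquad\sin\theta_j\ge\Lambda^{-1},\qquad b\le\Lambda .
\]
No lower bound for the lengths is required. On a bounded time interval \eqref{dissipation} bounds $\alpha$, and hence $\sigma_j^{\pm1}$, $L_j$ and $\dot\alpha$. So a flow is controlled on any bounded interval on which the $\sin\theta_j$ are bounded below.

\begin{lem}\label{lem:Z}
For a flow controlled by $\Lambda$ there is $C=C(\Lambda)$ such that
\begin{gather}
Z+\|\kappa\|_\infty^2+|\dot a|^2\le CY,\label{poincare}\\
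\dot Z\le-\tfrac32Y+C\Bigl(\int_{\Gamma_t}\kappa^4ds+\|\kappa\|_\infty^3+b^2(1+Z)\Bigr),\label{Z1}\\
\dot Z\le-Y+C(Z^3+b^2).\label{Z2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{bc}, $|\dot a|\le C\|\kappa\|_\infty$ and $\|\kappa\|_\infty^2\le C\min\{Y,(ZY)^{1/2}\}$. This gives \eqref{poincare}. At the junction,
\[
\sigma_j\ps\kappa_j+\kappa_j\,\dot a\cdot\tau_j=\frac d{dt}u(a(t),t)+\dot\beta_j .
\]
Integrating by parts as in \cite[Section 5]{KMT} and using \eqref{bc}, we find
\[
\dot Z=-2Y+\sum_j\int_{\Gamma^j_t}(\sigma_j^3\kappa^4+2\sigma_j\dot\sigma_j\kappa^2)\,ds+\sum_j\sigma_j^2\bigl(\kappa_j^2\,\dot a\cdot\tau_j-2\kappa_j\dot\beta_j\bigr)\big|_a .
\]
Now \eqref{Z1} follows from \eqref{poincare} and Young's inequality. For \eqref{Z2} use in addition $\int\kappa^4ds\le CZ^{3/2}Y^{1/2}$ and $\|\kappa\|_\infty^3\le C(ZY)^{3/4}$.
\end{proof}

\subsection{Short-time existence}

As in \cite{KMT}, the unknowns are the angles, the lengths and the orientations. We use a different parametrization, in which the boundary conditions are linear and independent of time.

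\begin{prop}\label{prop:local}
Every admissible pair generates a unique flow. It exists on an interval $[0,T_0]$, where $T_0>0$ depends only on $\sigma$, $\gamma$ and upper bounds for $|\alpha|$, $Z$, $L_j$, $1/L_j$ and $1/\sin\theta_j$ at $t=0$. The same quantities bound each $C^k$ norm of $\Gamma_t$ for $T_0/2\le t\le T_0$. The maximal time is lower semicontinuous with respect to the data in $H^2\times\R^3$, and on compact subintervals of $[0,T)$ the flow depends continuously on the data.
\end{prop}

\begin{proof}
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and fix $c>0$ with $2c\sigma_j^2\le L_j$ at $t=0$. Parametrize $\Gamma^j_t$ by $x\in[0,1]$ with speed
\[
g_j=c\sigma_j^2+(L_j-c\sigma_j^2)\chi(x).
\]
Then $\kappa_j=\px u_j/g_j$. Define $\mathcal H=L^2(0,1)^3$ and
\begin{gather*}
\mathcal V=\{u\in H^1(0,1)^3:u_1(0)=u_2(0)=u_3(0)\},\\
\mathcal D=\Bigl\{u\in\mathcal V\cap H^2(0,1)^3:\sum_j\px u_j(0)=0,\ \px u_j(1)=0\Bigr\}.
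\end{gather*}
By \eqref{bc}, a flow has $u(t)\in\mathcal D$ for $t>0$. For any $u\in\mathcal D$ we have $\sum\sigma_j^2\kappa_j(0)=0$. Since $\sum\sigma_je^{i\beta_j}=0$, there is a unique vector $B$ with $B\cdot ie^{i\beta_j}=\sigma_j\kappa_j(0)$ for all $j$, and it is linear in $\px u(0)$. The flow solves \eqref{eq-alpha} together with
\begin{equation}\label{system}
\begin{aligned}
\pt u_j&=\sigma_jg_j^{-1}\px(g_j^{-1}\px u_j)+\lambda_j\kappa_j-\dot\beta_j,\\
\dot L_j&=-B\cdot e^{i\beta_j}-\sigma_j\int_0^1\kappa_j^2g_j\,dx,
\end{aligned}
\end{equation}
where $\lambda_j(x)=B\cdot e^{i\beta_j}+\int_0^x(\pt g_j+\sigma_j\kappa_j^2g_j)\,dx'$ is the tangential velocity.

Conversely, given a solution, put $\xi_j=P_j-\int_x^1g_je^{i(u_j+\beta_j)}dx'$. The fields $\pt\xi_j$ and $\sigma_j\kappa_j\nu_j+\lambda_j\tau_j$ vanish at $x=1$ and have the same $x$-derivative, so they coincide. At $x=0$ they equal $e^{iu(0)}B$ for every $j$. Thus the curves stay attached and solve the geometric problem.

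Write $z=(L,\alpha)$. After substituting the equations for $\dot z$ into $\pt g_j$ and $\dot\beta_j$, the system takes the form
\[
\dot u+A(z)u=F(u,z),\qquad\dot z=G(u,z).
\]
Here $A(z)\in\mathcal L(\mathcal D,\mathcal H)$ is smooth in $z$. The maps $F$ and $G$ take values in $\mathcal H$ and $\R^6$. They are finite sums of bounded multilinear expressions in $\px u\in\mathcal H$ and $\px u(0)\in\R^3$, with coefficients smooth in $z$, and each term contains $\px u(0)$ at most once.

The operator $A_0=A(z(0))$ with domain $\mathcal D$ is nonnegative and self-adjoint for the weights $\sigma_jg_j\,dx$ taken at $t=0$. Its form domain is $\mathcal V$. By the spectral theorem, the problem $\dot u+A_0u=f\in L^2(0,T_0;\mathcal H)$ with initial value in $\mathcal V$ has a unique solution in
\[
\mathcal X=H^1(0,T_0;\mathcal H)\cap L^2(0,T_0;\mathcal D)\cap C([0,T_0];\mathcal V),
\]
with a bound independent of $T_0\le1$. Since $|\px u(0)|^2\le C\|u\|_{\mathcal V}\|u\|_{\mathcal D}$, we have
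\[
\|\px u(0,\cdot)\|_{L^2(0,T_0)}\le CT_0^{1/4}\|u\|_{\mathcal X},\qquad
\|z-z(0)\|_\infty\le T_0^{1/2}\|\dot z\|_{L^2(0,T_0)} .
\]
Consider the map $(u,z)\mapsto\bigl((A_0-A(z))u+F,\,G\bigr)$ from $\mathcal X\times H^1(0,T_0;\R^6)$ into $L^2(0,T_0;\mathcal H\times\R^6)$. On a bounded set of pairs with the given initial value, its size and its Lipschitz constant are $O(T_0^{1/4})$. The contraction principle gives existence, uniqueness in this class, and continuous dependence, with $T_0$ as stated. Iteration extends the continuous dependence to compact subintervals of $[0,T)$.

For smoothness we use the parameter trick of Angenent \cite{An}. Multiply $A$, $F$ and $G$ by a number $m$ close to $1$. The fixed point is a smooth function of $m$, with uniform bounds, and by uniqueness it equals $(u,z)(mt)$. Differentiating at $m=1$ shows that $t^k\pt^k(u,z)\in\mathcal X\times H^1$ for all $k$, after decreasing $T_0$. So $(u,z)$ is smooth in $t>0$ with values in $\mathcal D\times\R^6$. Solving \eqref{system} for $\px^2u$ then gives all spatial derivatives by induction.

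Finally, any flow has $\int_0^{T_0}Y\,dt<\infty$ for small $T_0$, by \eqref{Z2}. Hence it belongs to the class in which uniqueness was proved.
\end{proof}

\section{Geometric properties and decay of the misorientations}\label{sec:geom}

\begin{lem}\label{lem:confine}
A closed convex set containing $\Gamma_0$ contains $\Gamma_t$. If $\sigma_j\le\Lambda$, then every point of $\Gamma_t$ lies within distance $\sqrt{2\Lambda t}$ of $\Gamma_0$.
\end{lem}

\begin{proof}
Let $F$ be a function on the plane with $\nabla F(a)\ne0$. The tangents at $a$ span the plane, so by \eqref{eq-herring} one of the numbers $\nabla F\cdot\tau_j$ is negative. Hence $F|_{\Gamma_t}$ has no local minimum at $a$. The end points are fixed. By \eqref{heat}, the minimum principle therefore applies to linear functions. It also applies to $|X-X_0|^2+2\Lambda t$ as long as $X_0\notin\Gamma_t$.
\end{proof}

By a \emph{supersolution} we mean a positive constant multiple of $\pm u+c(t)$, where $c\in C^1$ and $\dot c\ge\max_j(\pm\dot\beta_j)$. A supersolution $v$ is continuous on the tree and satisfies
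\begin{equation}\label{super}
\pn v\ge\sigma_j\ps^2v\ \text{ on }\Gamma^j_t,\qquad\ps v=0\ \text{ at }P_j,\qquad\sum_j\sigma_j^2\,\ps v|_{\Gamma^j_t}=0\ \text{ at }a.
\end{equation}
Let $\mu_t$ be the measure equal to $\sigma_j\,ds$ on $\Gamma^j_t$. The important feature of the next inequality is that the velocity of the junction does not appear in it.

\begin{lem}\label{lem:cacc}
Let the flow be controlled by $\Lambda$, let $v$ be a supersolution, and let $\zeta\in C^1(\R^2)$. Let $\varphi\ge0$ be a nonincreasing convex $C^2$ function on an interval containing the values of $v$ on the support of $\zeta$. Suppose that $(\varphi')^2\le\psi\varphi''$ for a function $\psi\ge0$. Then
\begin{multline}\label{cacc}
\frac d{dt}\int\varphi(v)\zeta^2d\mu_t+\frac1{2\Lambda}\int\varphi''(v)(\ps v)^2\zeta^2d\mu_t\\
\le C(\Lambda)\int\bigl\{\varphi(v)\zeta^2+(\varphi(v)+\psi(v))|\nabla\zeta|^2\bigr\}\,d\mu_t .
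\end{multline}
\end{lem}

\begin{proof}
Apply \eqref{transport} to $\sigma_j\varphi(v)\zeta^2$, use $\varphi'\le0$ and \eqref{super}, integrate by parts, and sum over $j$. The terms at the junction are
\[
-\varphi'\zeta^2\sum_j\sigma_j^2\,\ps v-\varphi\zeta^2\,\dot a\cdot\sum_j\sigma_j\tau_j=0 .
\]
The time derivative in \eqref{cacc} is therefore at most
\[
\sum_j\int_{\Gamma^j_t}\Bigl[\dot\sigma_j\varphi\zeta^2+\sigma_j^2\Bigl\{-\varphi\kappa^2\zeta^2-\varphi''(\ps v)^2\zeta^2+2\zeta\,(\varphi\kappa\nu_j-\varphi'\ps v\,\tau_j)\cdot\nabla\zeta\Bigr\}\Bigr]ds .
\]
By Young's inequality, the expression in braces is at most $-\frac12\varphi''(\ps v)^2\zeta^2+(\varphi+2\psi)|\nabla\zeta|^2$.
\end{proof}

Take $\zeta=1$ and $\varphi(v)=(-v)_+^3$. Gronwall's lemma shows that a supersolution which is nonnegative at one time remains so. The differences $\dot\beta_j-\dot\beta_k$ are, up to sign, the $\dot\theta_l$, and $\dot\beta_3=0$. Hence every flow satisfies
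\begin{equation}\label{maxprinciple}
\omega(\Gamma_t)\le\omega(\Gamma_0)+\int_0^t\max_j|\dot\theta_j|\,dt',\qquad
\|u(t)\|_\infty\le\|u(0)\|_\infty+\int_0^t\max_j|\dot\theta_j|\,dt' .
\end{equation}
We next bound the integral independently of $\gamma$ and of the geometry. The idea of ordering the $\alpha_j$ comes from consensus dynamics; see \cite{HT}.

\begin{lem}\label{lem:alpha}
Assume {\rm(A3)}. Along any flow, $\sum\alpha_j$ is constant, and $D$ is nonincreasing and decays exponentially. If $W(0)<\infty$, where $W(t)=W(\alpha(t))$, then
\begin{equation}\label{angle-var}
\int_0^t\max_j|\dot\theta_j|\,dt'\le W(0)-W(t),\qquad
\frac{2\pi}3-\frac{W(t)}4\le\theta_j(t)\le\frac{2\pi}3+\frac{W(t)}2 .
\end{equation}
\end{lem}

\begin{proof}
Write $\gamma\sigma'(\Delta_j)L_j=m_j\Delta_j$ with $m_j=\gamma L_j\int_0^1\sigma''(r\Delta_j)\,dr>0$. Then
\[
\dot\alpha_j=m_{j+1}(\alpha_{j+1}-\alpha_j)+m_j(\alpha_{j-1}-\alpha_j).
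\]
So $\sum\alpha_j$ is constant, $\min\alpha_j$ is nondecreasing and $\max\alpha_j$ is nonincreasing. Moreover $\frac d{dt}\sum\Delta_j^2=-6\sum m_j\Delta_j^2$. Since $L_j+L_k\ge|P_j-P_k|$, at each time at least two of the $m_j$ exceed a fixed positive number. Since $\sum\Delta_j=0$, any two misorientations control the third. The exponential decay follows.

For almost every $t$, the velocities of the smallest, middle and largest orientation are $r$, $r'-r$ and $-r'$, where $r,r'\ge0$ and $r+r'=-\dot D$. Thus $\sum|\dot\Delta_j|\le-4\dot D$, and \eqref{def-W} gives
\[
\sigma(0)\le\sigma_j\le q\sigma(0),\qquad\sum_j|\dot\sigma_j|\le-4\sigma(0)\dot q .
\]
As $q<\sqrt2$, the triangle with sides $\sigma_j$ is acute. The foot of each altitude $h_j$ is within $q\sigma(0)/2$ of a vertex, so $h_j\ge\sigma(0)\sqrt{1-q^2/4}$. Differentiating the law of cosines, we obtain
\[
|\dot\theta_j|\le\frac1{h_j}\sum_k|\dot\sigma_k|\le\frac{-4\dot q}{\sqrt{1-q^2/4}}=-\dot W .
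\]
Finally, $\sin\frac{\pi-\theta_j}2\le\sigma_j/(\sigma_{j+1}+\sigma_{j+2})\le q/2$. This is the lower bound for $\theta_j$, and the upper bound follows from $\sum\theta_j=2\pi$.
\end{proof}

\section{H\"older estimate of the angle and $L^2$-bound of the curvature}\label{sec:holder}

\subsection{Lower bounds for supersolutions}

In this subsection the flow is controlled by $\Lambda$, and
\begin{equation}\label{length-ratio}
\text{the length of $\Gamma_t$ in any disc of radius $r$ is at most $\Lambda r$.}
\end{equation}
The discs $B_r$ are open and have a common, arbitrary center. Put $r_0=\min\{1,|P_1-P_2|/2\}$, so that no disc of radius $r\le r_0$ contains the triod.

\begin{lem}\label{lem:propagate}
There is $\delta_0=\delta_0(\Lambda)\in(0,1)$ with the following property. Let $r\le r_0$ and $0\le t_0-t'\le\delta_0r^2$. Let $v$ be a supersolution with $v\ge0$ on $\Gamma_t\cap B_r$ for $t\in[t',t_0]$, and $v\ge1$ on $\Gamma_{t'}\cap B_r$. Then $v\ge1/2$ on $\Gamma_t\cap B_{r/2}$ for $t\in[t',t_0]$.
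\end{lem}

\begin{proof}
Put $f=(1-v)_+$, $r_n=(1+2^{-n})r/2$, $p_n=3^{n+1}$ and
\[
I_n=r^{-3}\int_{t'}^{t_0}\int_{\Gamma_t\cap B_{r_n}}f^{p_n}\,ds\,dt .
\]
Let $\zeta$ be a cut-off function supported in $B_{r_n}$, equal to $1$ on $B_{r_{n+1}}$, with $|\nabla\zeta|\le C2^n/r$. Apply \eqref{cacc} with $\varphi=f^{p_n}$ and $\psi=2\varphi$. For $F=f^{p_n/2}\zeta$ this gives
\[
\sup_t\int F^2ds+\iint(\ps F)^2ds\,dt\le C4^nrI_n,
\]
with $C$ independent of $n$. The function $F$ is continuous on the tree and vanishes somewhere. Hence $\|F\|_\infty^2\le2\|F\|_2\|\ps F\|_2$, and so $\int F^6\le4(\int F^2)^2\int(\ps F)^2$. It follows that $I_{n+1}\le(C4^nI_n)^3$. Iterating, we get $f^3\le CI_0\le C\Lambda\delta_0$ in $B_{r/2}$. This is at most $1/8$ if $\delta_0$ is small.
\end{proof}

\begin{lem}\label{lem:expand}
For $0<\delta\le\delta_0$ there is $c=c(\Lambda,\delta)\in(0,1)$ with the following property. Let $2\Lambda r\le r_0$ and $J=[t_0-\delta r^2,t_0]$. Let $v$ be a supersolution with $0\le v\le\Lambda$ on $\Gamma_t\cap B_{2\Lambda r}$ for $t\in J$. Suppose that, for a set of times of measure at least $|J|/4$ in the first half of $J$,
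\begin{equation}\label{joined}
\text{each point of $\Gamma_t\cap B_r$ is joined within $\Gamma_t\cap B_{\Lambda r}$ to a point where $v\ge1$.}
\end{equation}
Then $v\ge c$ on $\Gamma_t\cap B_{r/2}$ for all $t$ in the second half of $J$.
\end{lem}

\begin{proof}
For $\eta\in(0,1)$ let $\varphi(v)=\log\frac{\Lambda+\eta}{v+\eta}$ and $N=\varphi(0)>1$. Then $\varphi''=(\varphi')^2$. Using \eqref{cacc} with a cut-off function between $B_{\Lambda r}$ and $B_{2\Lambda r}$, we get
\[
\int_J\int_{\Gamma_t\cap B_{\Lambda r}}|\ps\varphi(v)|^2ds\,dt\le CNr .
\]
So there is a time $t'$ in the first half of $J$ at which \eqref{joined} holds and the inner integral is at most $CN/(\delta r)$. The paths in \eqref{joined} have length at most $\Lambda^2r$. Hence
\[
\varphi(v)\le\log\Lambda+C\sqrt{N/\delta}\quad\text{on }\Gamma_{t'}\cap B_r .
\]
Choose $\eta=\eta(\Lambda,\delta)$ so small that the right side is at most $N-1$. Then $v\ge\eta$ on $\Gamma_{t'}\cap B_r$, and Lemma \ref{lem:propagate} applies to $v/\eta$.
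\end{proof}

\subsection{Estimates under a chord-arc bound}

\begin{prop}\label{prop:holder}
Let $T<\infty$, and suppose that $K(\Gamma_t)$ is bounded for $t$ near $T$. Then the flow is controlled on $[0,T)$. There are $C>0$ and $\vartheta\in(0,1)$ such that, for $t$ near $T$, the oscillation of $u(t)$ on any arc of length $l$ is at most $Cl^\vartheta$.
\end{prop}

\begin{proof}
Since $K\ge1/\sin(\theta_j/2)$, the angles $\theta_j$ are bounded below. The smallest is at most $2\pi/3$, and $\sin\theta_j/\sigma_j$ does not depend on $j$. So all $\sin\theta_j$ are bounded below, and the flow is controlled by some $\Lambda$. By \eqref{maxprinciple}, $u$ is bounded.

Any two points of $\Gamma_t\cap B_r$ are joined by an arc of length at most $2Kr$. After enlarging $\Lambda$, we may therefore assume for $t$ near $T$ that \eqref{length-ratio} holds and that these arcs lie in $B_{\Lambda r}$.

Fix $t_0$ near $T$ and center the discs at a point of $\Gamma_{t_0}$. Let $Q(R)$ be the part of the flow in $B_R\times[t_0-R^2,t_0]$. Let $R=2\Lambda r$ be smaller than a fixed small radius, and let $m$ and $M$ be the infimum and supremum of $u$ on $Q(R)$. With $h(t)=\Lambda(t-t_0+R^2)$, the functions
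\[
v_1=\frac{2(u-m+h)}{M-m+\Lambda R^2},\qquad v_2=\frac{2(M-u+h)}{M-m+\Lambda R^2}
\]
are supersolutions with values in $[0,2]$ on $Q(R)$. They satisfy $v_1+v_2\ge2$ for $t\in J=[t_0-\delta_0r^2,t_0]$. Thus at each $t\in J$ one of them satisfies \eqref{joined}; this is trivially so if $\Gamma_t\cap B_r$ is empty. Lemma \ref{lem:expand} applies to one of them. With $r'=\sqrt{\delta_0}\,r/2$ it gives
\[
\osc_{Q(r')}u\le\Bigl(1-\frac c2\Bigr)\osc_{Q(R)}u+\Lambda R^2 .
\]
The ratio $r'/R$ is a fixed constant, so iteration yields $\osc_{Q(R)}u\le CR^\vartheta$.
\end{proof}

\begin{prop}\label{prop:L2}
Under the assumptions of Proposition \ref{prop:holder}, $\sup_{t<T}Z+\int_0^TY\,dt<\infty$.
\end{prop}

\begin{proof}
Let $t$ be near $T$, and put $N=\|\kappa\|_\infty$ and $y=\int(\ps\kappa)^2ds$. We may assume $N>0$. On an arc of length $l$ in one curve, $\kappa$ varies by at most $\sqrt{yl}$. Since $\kappa$ vanishes at the end points, there is an arc of length $l=N^2/(4y)$ on which $|\kappa|\ge N/2$. Proposition \ref{prop:holder} gives $Nl/2\le Cl^\vartheta$, that is,
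\[
N^{3+\vartheta/(1-\vartheta)}\le Cy .
\]
Hence $N^3\le\eta Y+C_\eta$ for every $\eta>0$.

Given $\eta'>0$, divide the curves into at most $C_{\eta'}$ arcs $I$ on each of which $|u-u_I|\le\eta'$ for a constant $u_I$. Write $\kappa^4=\kappa^3\ps(u-u_I)$ and integrate by parts:
\[
\int_I\kappa^4\le2\eta'N^3+3\eta'\Bigl(\int_I\kappa^4\Bigr)^{1/2}\Bigl(\int_I(\ps\kappa)^2\Bigr)^{1/2}.
\]
Summing over the arcs, we obtain $\int\kappa^4ds\le9\eta'^2y+C_{\eta'}N^3$. Choose first $\eta'$ and then $\eta$ small. Then \eqref{Z1} becomes $\dot Z\le-Y+C(1+Z)$, and Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exists}]
Existence and uniqueness are contained in Proposition \ref{prop:local}. Suppose that $T<\infty$ and that (i) fails. By Propositions \ref{prop:holder} and \ref{prop:L2}, the flow is controlled and $Z$ is bounded. By \eqref{poincare}, $\dot a\in L^2(0,T)$. Thus $\dot L_j=-\sigma_j\int_{\Gamma^j_t}\kappa^2ds-\dot a\cdot\tau_j$ is integrable, and each $L_j$ has a limit at $T$. If all three limits were positive, Proposition \ref{prop:local} would extend the flow. Two of them cannot vanish, because the $P_j$ are distinct.
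\end{proof}

\section{Global existence and exponential convergence}\label{sec:long}

The convergence requires no condition on the initial data.

\begin{prop}\label{prop:conv}
Assume {\rm(A1)--(A3)}. Every flow with $T=\infty$ converges exponentially as described in Theorem \ref{thm:global}.
\end{prop}

\begin{proof}
Lemma \ref{lem:alpha} gives the convergence of $\alpha$. Together with \eqref{dissipation} it shows that the flow is controlled on $[0,\infty)$ and that $b+|\theta_j-2\pi/3|\le Ce^{-ct}$. Here $c>0$ may decrease from line to line. By \eqref{poincare} and \eqref{Z2},
\[
\dot Z\le-cZ+CZ^3+Ce^{-ct}.
\]
Since $\int_0^\infty Z\,dt\le E(0)$, the function $Z$ is arbitrarily small at arbitrarily late times. The differential inequality then gives $Z\le Ce^{-ct}$. Therefore $\tau_j$ varies by at most $Ce^{-ct}$ along $\Gamma^j_t$, and
\begin{equation}\label{almost-straight}
P_j-a=L_j\bigl(\tau_j|_a+O(e^{-ct})\bigr).
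\end{equation}
If $L_j(t_n)\to0$ for some $t_n\to\infty$, then \eqref{almost-straight} for the other two curves shows that the triangle has angle $2\pi/3$ at $P_j$. This contradicts (A2), so the lengths are bounded below.

The function $\Phi(X)=\sum|X-P_j|$ is strongly convex on bounded sets, because the $P_j$ are not collinear. Its minimum point is the junction $a_\infty$ of the Steiner triod. By \eqref{almost-straight}, $|\nabla\Phi(a)|\le Ce^{-ct}$, and hence $|a-a_\infty|\le Ce^{-ct}$. This proves exponential convergence in $C^1$. Proposition \ref{prop:local} bounds every $C^k$ norm uniformly for large $t$, and interpolation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\delta=2\pi/3-\omega(\Gamma_0)-W(0)>0$. By \eqref{maxprinciple} and \eqref{angle-var},
\[
\theta_j(t)-\omega(\Gamma_t)\ge\frac{2\pi}3-\frac{W(t)}4-\omega(\Gamma_0)-W(0)+W(t)\ge\delta .
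\]
A simple path in $\Gamma_t$ has at most one corner, where it turns by some $\pi-\theta_j$. Its direction therefore stays in an interval of length at most $\pi-\delta$. Projecting onto the middle direction, we obtain $K(\Gamma_t)\le1/\sin(\delta/2)$. Theorem \ref{thm:exists} and Proposition \ref{prop:conv} now give all assertions except the last.

Suppose that $T<\infty$ and $L_j\to0$, so that $a(t)\to P_j$. Then $E(0)\ge\lim E(t)\ge\sigma(0)\Phi(P_j)$, and (b) fails. The other two curves are bounded in $H^2$ and have lengths bounded below. Along a sequence of times they converge in $C^1$ to curves leaving $P_j$ at an angle of at least $2\pi/3-W(0)/4$. By Lemma \ref{lem:confine}, these curves lie in every closed convex set containing $\Gamma_0$. Hence (a) fails too.
\end{proof}

\begin{remark}
By Proposition \ref{prop:conv}, every global flow eventually satisfies the open conditions \eqref{main-cond} and (b). So the admissible pairs with $T=\infty$ form a relatively open set in $H^2\times\R^3$. In particular, this set contains a neighborhood of every pair with $D=0$ whose classical flow is global, whatever its turning.
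\end{remark}

\begin{remark}\label{rmk:collapse}
A curve can collapse under (A1)--(A3) and \eqref{main-cond}. Fix $\alpha^0$ with $D(\alpha^0)$ small and $\theta_3<2\pi/3$. Take a straight triod satisfying \eqref{eq-herring}, with $L_1=L_2=1$ and $L_3$ very small. Bend $\Gamma^1$ and $\Gamma^2$ slightly apart, so that the triangle of the end points has an angle in $(\theta_3,2\pi/3)$ at $P_3$. Then (A2) and \eqref{main-cond} hold.

Suppose that the flow is global for a sequence $\gamma\to0$. On $[0,\gamma^{-1/2}]$ the orientations change by $O(\gamma^{1/2})$, and $Z\le E(0)\gamma^{1/2}$ at some time. In the limit we obtain a straight triod with the angles $\theta_j(\alpha^0)$, possibly with one segment of length zero. Its junction lies in the closed triangle. It is not $P_1$ or $P_2$, where the angles of the triangle are acute. Every other point of the triangle sees $P_1P_2$ under an angle larger than $\theta_3$, a contradiction. Hence $T<\infty$ for small $\gamma$, and a curve collapses by Theorem \ref{thm:global}.
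\end{remark}

\section{Blow-up of embedded triods}\label{sec:blowup}

Assume (A1)--(A3). If $D(\alpha^0)$ and $E(0)-E_\infty$ are small, then Lemma \ref{lem:alpha} and the inequality $\sigma(0)\Phi(a(t))\le E(0)$ show that
\begin{equation}\label{uniform}
\text{the flow is controlled by $\Lambda$ and }L_j\ge|a-P_j|\ge L_0\text{ on }[0,T).
\end{equation}
Here $\Lambda$ and $L_0>0$ depend only on $\sigma$, $\gamma$ and the $P_j$, and we take $\Lambda\ge1000$. Put $(\beta_1^*,\beta_2^*,\beta_3^*)=(-\pi/3,\pi/3,\pi)$.

\subsection{The angle at the junction}

When the turning reaches $2\pi/3$, two curves may run parallel and no chord-arc bound is available. Nevertheless the value of $u$ at the junction stays away from the extreme values.

\begin{lem}\label{lem:junction}
There are $\varepsilon_1,t_1>0$ and $c_1\in(0,1/4)$, depending only on $\Lambda$, $L_0$ and $r_0$, with the following property. Let $\varepsilon\le\varepsilon_1$. Let a flow satisfy \eqref{uniform} and
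\begin{equation}\label{range}
|\beta_j-\beta_j^*|\le\varepsilon,\qquad|u|\le\pi/3+3\varepsilon\qquad\text{on }[0,T).
\end{equation}
Suppose that at $t=0$ we have $|u|\le\varepsilon$ on $\Gamma^3_0$ and within distance $L_0/2$ of $P_1$ and $P_2$. Then $|u|\le\pi/3-2c_1$ at $a(t)$, $P_1$ and $P_2$ for all $t\le t_1$ with $t<T$.
\end{lem}

\begin{proof}
We prove the lower bound; the upper bound is symmetric. Take $\varepsilon_1\le10^{-3}$ and put $v=u+\pi/3+3\varepsilon\ge0$. It suffices to show that $v\ge c-\Lambda t_1$ at the three points, with $c>0$ independent of $\varepsilon$ and $t_1$.

Since $|\Theta_j-\beta^*_j|\le\pi/3+4\varepsilon$, each $\Gamma^j_t$ is a graph of slope at most $2$ over the direction $e^{i\beta_j^*}$. In particular \eqref{length-ratio} holds. The bound at $P_1$ and $P_2$ follows from Lemma \ref{lem:propagate}, applied to $v+\Lambda t$ in discs of fixed radius.

For the junction, fix $t_0\in(0,t_1]$ with $t_0<T$ and place the origin at $a(t_0)$. Let $\delta\le\delta_0$ be a constant to be chosen. Let $R$ be the largest number in $(0,\sqrt{t_0/\delta}\,]$ such that
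\[
\max_{[t_0-\delta r^2,\,t_0]}|a|\le r\qquad\text{for all }r\le R .
\]
It exists because $a$ is smooth near $t_0$. Put $J=[t_0-\delta R^2,t_0]$. Then $|a|\le R$ on $J$, and either $\max_J|a|=R$ or $J=[0,t_0]$. Once $\delta$ is fixed, we take $t_1$ so small that $9R\le L_0$, $2\Lambda R\le r_0$ and $\Lambda t_1\le1$.

Write $\Gamma^j_t$ as $X=e^{i\beta_j^*}(z+ih_j(z,t))$. For $t\in J$ this graph is defined over $[2R,3R]$. Its points there are at distance between $R$ and $9R$ from $a(t)$ along the curve. Let $\chi\ge0$ be supported in $(2R,3R)$, with $\int\chi=1$ and $|\chi'|\le CR^{-2}$. Define
\[
n_j=ie^{i(\beta_j^*-\pi/3-4\varepsilon)},\qquad I_j(t)=\int X\cdot n_j\,\chi(z)\,dz,\qquad m_j(t)=I_j(t)-a(t)\cdot n_j .
\]
Since $\pt h_j=\sigma_j\partial_z\Theta_j$, an integration by parts gives $|\dot I_j|\le C/R$. Hence $\osc_JI_j\le C\delta R$. As $\sum n_j=0$, the sum $M=\sum m_j=\sum I_j$ also satisfies $\osc_JM\le C\delta R$.

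The number $m_j$ is an average of the integrals $\int_a^X\tau_j\cdot n_j\,ds$. The integrand is the sine of an angle in $[v,v+2\varepsilon]\subset[0,\pi)$. Therefore
\begin{equation}\label{mj}
0\le m_j\le9R\,(\sup v+2\varepsilon),
\end{equation}
where the supremum is taken over the points at distance less than $9R$ from $a(t)$ along $\Gamma^j_t$.

We claim that $\max_JM\ge R/2-C\delta R$. If $|a(t)|=R$ for some $t\in J$, then $|(a(t)-a(t_0))\cdot n_j|\ge R/2$ for some $j$. Thus $|m_j(t)-m_j(t_0)|\ge R/2-C\delta R$, and the claim follows from $0\le m_j\le M$. If $J=[0,t_0]$, then $\tau_3\cdot n_3\ge1/2$ on $\Gamma^3_0$, so $M(0)\ge m_3(0)\ge R/2$. This proves the claim.

Now fix $\delta=\delta(\Lambda)$ so small that $M\ge R/4$ throughout $J$. By \eqref{mj}, at every $t\in J$ there is a point with $v\ge1/108-2\varepsilon>1/200$ at distance at most $9R$ from $a(t)$ along the triod. Every point of $\Gamma_t\cap B_R$ is at distance less than $5R$ from $a(t)$ along its curve. Hence the supersolution $200\{v+\Lambda(t-t_0+\delta R^2)\}$ satisfies the assumptions of Lemma \ref{lem:expand} with $r=R$. We conclude that $v(a(t_0),t_0)\ge c(\Lambda,\delta)/200-\Lambda t_1$.
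\end{proof}

\subsection{A family of initial triods}

It suffices to prove Theorem \ref{thm:blowup} for small $\varepsilon$, so let $\varepsilon\le\min\{\varepsilon_1,c_1/10\}$. Let $0<D(\alpha^0)<d$, where $d$ is so small that $W(\alpha^0)\le\varepsilon$. One misorientation has modulus $D$ and another has modulus at most $D/2$. Since $\sigma''(0)>0$, the three tensions are not all equal if $d$ is small. After a cyclic relabeling, $\sigma_1(0)>\sigma_2(0)$.

For small $d$, the minimum point $O$ of $\sum\sigma_j(0)|X-P_j|$ is close to $a_\infty$. The segments $OP_j$ form a triod $S$ that satisfies \eqref{eq-herring} and has energy close to $E_\infty$. Fix a small $\ell>0$. From now on $(x,y)$ are Cartesian coordinates, chosen so that $O=(2\ell,0)$ and the segment $OP_j$ has direction $\beta_j(0)$. In particular $P_3$ lies on the negative $x$-axis.

Let $H_k(x)=-k^{-1}\log\cos kx$. Its graph is a grim reaper with tangent angle $kx$, and under $V=\sigma_j\kappa$ it moves upward with speed $\sigma_jk$. Choose small numbers
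\[
0<k_1'<k_1<k_2<k_2'\qquad\text{with}\qquad\sigma_1(0)k_1'>\sigma_2(0)k_2',
\]
such that $k_2'|x|\le\varepsilon$ on the triangle $P_1P_2P_3$. Since $|\dot\sigma_j|\le\Lambda$, we can then choose $c_2>0$, a small $t_*\in(0,t_1]$, and finally a small $w_0>0$, so that every flow considered below satisfies
\begin{equation}\label{closing}
\sigma_1(t)k_1'-\sigma_2(t)k_2'\ge c_2\quad\text{for }t\le t_*,\qquad w_0<c_2t_* .
\end{equation}
With $\eta=\sqrt{2\Lambda t_*}+w_0$, we also require $\Lambda k_1't_*\le\eta<\ell/2$ and
\begin{equation}\label{gaps}
(H_{k_1}-H_{k_1'})(\ell/2)>5\eta,\qquad(H_{k_2'}-H_{k_2})(\ell/2)>5\eta .
\end{equation}

For $p\in[-\ell/2,\ell/2]$ put
\[
w=w_0\Bigl(\frac p\ell+\frac12\Bigr),\qquad f_1=H_{k_1},\qquad f_2=H_{k_2}+w,\qquad f_3=\frac{f_1+f_2}2 .
\]
The channel between the graphs of $f_1$ and $f_2$ is narrowest at $x=0$, where its width is $w$. We define a triod $\Gamma_0(p)$ with junction $(p,f_3(p))$.

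The curve $\Gamma^3_0$ follows the graph of $f_3$ from $x=p$ to $x=-\ell$. It passes to the $x$-axis over $[-2\ell,-\ell]$ by means of a fixed cut-off function, and then runs straight to $P_3$. Its slope is $O(k_2\ell+w_0/\ell)$, which we may assume to be at most $\varepsilon$.

For $j=1,2$, the curve $\Gamma^j_0$ is a graph over $x\ge p$. Its angle $\Theta_j(x)$ is the continuous function determined as follows:
\begin{itemize}
\item $\Theta_j(p)=\beta_j(0)+\arctan f_3'(p)$, and $\Theta_j$ is affine on $[p,p+\rho_j]$;
\item $\Theta_j=k_jx$ on $[p+\rho_j,x_j]$;
\item $\Theta_j$ is affine on $[x_j,x_j+\ell/4]$ and equals $\beta_j(0)$ afterwards.
\end{itemize}
We choose $\rho_j$ so that the middle piece lies on the graph of $f_j$. The difference $\tan\Theta_j-\tan k_jx$ has a fixed sign on the first piece. The modulus of its integral increases continuously from $0$ with $\rho_j$ and is at least $\rho_j/4$. So $\rho_j$ is unique, and $\rho_j=O(k_2\ell^2+w_0)<\ell/4$. We choose $x_j$ so that the last piece lies on $OP_j$. The height of this piece is strictly monotone in $x_j$, and the choices $x_j=\ell$ and $x_j=5\ell/2$ put it on opposite sides of the line $OP_j$. So there is a unique such $x_j\in(\ell,5\ell/2)$.

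The pairs $(\Gamma_0(p),\alpha^0)$ are admissible and depend continuously on $p$ in $H^2$. The triods agree with $S$ outside the disc of radius $5\ell$ about the origin, and their energy differs from that of $S$ by $O(\ell)$. They satisfy
\begin{equation}\label{omega0}
|u|\le\pi/3+2\varepsilon,\qquad\omega(\Gamma_0(p))\le\theta_3(0)+4k_2\ell .
\end{equation}
Thus Theorem \ref{thm:blowup}(i) holds for every $p$ if the parameters are small.

On the first pieces, the height of $\Gamma^2_0$ above the graph of $f_3$ and the depth of $\Gamma^1_0$ below it are concave functions. They vanish at $p$ and are positive at $p+\rho_j$. It follows that $\Gamma_0(p)$ is embedded for $p>-\ell/2$, and that
\begin{equation}\label{channel}
f_1(x)\le y\le f_2(x)\quad\text{on }\Gamma_0(p)\cap\{|x|\le\ell\}.
\end{equation}
For $p=-\ell/2$, the curves $\Gamma^1_0$ and $\Gamma^2_0$ touch at the origin.

\subsection{Estimates along the flows}

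Let $T(p)$ be the maximal time of the flow starting from $(\Gamma_0(p),\alpha^0)$. In this subsection $t\le t_*$ and $t<T(p)$. The flow stays in the triangle by Lemma \ref{lem:confine}. By \eqref{maxprinciple}, \eqref{angle-var} and \eqref{omega0} it satisfies \eqref{range}, so
\begin{equation}\label{cones}
-2\pi/3-4\varepsilon\le\Theta_1\le4\varepsilon,\qquad-4\varepsilon\le\Theta_2\le2\pi/3+4\varepsilon .
\end{equation}
Lemma \ref{lem:junction} gives
\begin{equation}\label{ends}
\Theta_1\le-c_1\ \text{ at both ends of }\Gamma^1_t,\qquad\Theta_2\ge c_1\ \text{ at both ends of }\Gamma^2_t .
\end{equation}
Together with the maximum principle on $\Gamma^3_t$, it also gives $|\Theta_3-\pi|\le\pi/3-2c_1$. Each curve is simple and lies in the convex cone with vertex $a(t)$ spanned by its tangents. Hence $\Gamma^3_t$ meets the other curves only at $a(t)$. So $\Gamma_t$ is embedded unless $\Gamma^1_t$ and $\Gamma^2_t$ have a second common point.

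By \eqref{heat}, the function $\Theta_j-kx$ solves $\pn\psi=\sigma_j\ps^2\psi$ on $\Gamma^j_t$ for every constant $k$. The maximum principle and \eqref{ends} therefore preserve the initial inequalities
\begin{equation}\label{angle-barrier}
\Theta_1\le k_1x\ \text{ on }\Gamma^1_t,\qquad\Theta_2\ge k_2x\ \text{ on }\Gamma^2_t ,
\end{equation}
and likewise
\begin{equation}\label{safe}
\Theta_2\ge k_1x+(k_2-k_1)\ell/2\ \text{ on }\Gamma^2_t\qquad\text{if }p=\ell/2 .
\end{equation}
Put $\psi_1=k_1'x-\Theta_1$ and $\psi_2=\Theta_2-k_2'x$. Along $\Gamma^1_t$ and $\Gamma^2_t$, respectively,
\begin{equation}\label{slope}
\ps\bigl(H_{k_1'}(x)-y\bigr)=\frac{\sin\psi_1}{\cos k_1'x},\qquad\ps\bigl(y-H_{k_2'}(x)\bigr)=\frac{\sin\psi_2}{\cos k_2'x}.
\end{equation}

\begin{lem}\label{lem:height}
In the strip $|x|\le\ell/2$ we have
\begin{gather}
H_{k_1}(x)-2\eta\le y\le H_{k_2}(x)+2\eta\quad\text{on }\Gamma_t,\label{rough}\\
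y\ge H_{k_1'}(x)+k_1'\int_0^t\sigma_1\ \text{ on }\Gamma^1_t,\qquad
y\le H_{k_2'}(x)+w+k_2'\int_0^t\sigma_2\ \text{ on }\Gamma^2_t .\label{fine}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{lem:confine} and \eqref{channel} give \eqref{rough}. Each right side in \eqref{fine} describes a curve moving by the same law as the curve it is compared with. The inequalities hold at $t=0$ by \eqref{channel}, and on $|x|=\ell/2$ by \eqref{rough} and \eqref{gaps}. At the junction $\psi_j\in(0,\pi)$. By \eqref{slope}, the amount by which either inequality fails cannot have a maximum there. The comparison principle for curve shortening flow now gives \eqref{fine}.
\end{proof}

The next lemma is an instance of Sturm's principle; compare \cite{Ma}.

\begin{lem}\label{lem:sturm}
Let $j\in\{1,2\}$ and $m<c_1/2$. If $\psi_j<m$ at two points of $\Gamma^j_t$, then $\psi_j\le m$ on the arc between them.
\end{lem}

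\begin{proof}
At $t=0$ the function $\psi_j$ decreases on $[p,x_j]$, increases on $[x_j,x_j+\ell/4]$, and exceeds $c_1$ afterwards. So its initial sublevel set $\{\psi_j<m\}$ is an interval.

Regard $\psi_j$ as a function on the parameter rectangle $[0,1]\times[0,t]$. By \eqref{ends}, it exceeds $m$ on the lateral sides. By the maximum principle, every component of $\{\psi_j<m\}$ reaches the bottom side. Hence the two given points are joined by a path in $\{\psi_j<m\}$. A point between them with $\psi_j>m$ would similarly be joined, within $\{\psi_j>m\}$, to the bottom or to a lateral side. The two paths would have to meet, which is impossible.
\end{proof}

We can now describe any contact between the two curves, however close it is to the junction.

\begin{lem}\label{lem:contact}
Suppose that $\Gamma_{t_0}$ is not embedded, where $t_0>0$. Let $X_0=(x_0,y_0)$ be the first point of $\Gamma^1_{t_0}$ after the junction that lies on $\Gamma^2_{t_0}$. Then $p\ne\ell/2$ and $x_0\le0$. For $j=1,2$, an arc of $\Gamma^j_{t_0}$ through $X_0$ is a graph over a neighborhood of $[x_0,0]$. Let $y=h_j(x,t)$ be these graphs for $t$ near $t_0$. Then $g=h_2-h_1$ satisfies
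\begin{equation}\label{gap}
g(x_0,t_0)=0,\qquad\pt g(x_0,t_0)\le-c_2,\qquad g(0,t_0)\le w-c_2t_0 .
\end{equation}
\end{lem}

\begin{proof}
We first show that $\Theta_2\le\Theta_1$ at $X_0$. Otherwise $\Theta_2-\Theta_1\in(0,2\pi)$ there, by \eqref{cones}. Follow $\Gamma^1_{t_0}$ from $a$ to $X_0$ and return along $\Gamma^2_{t_0}$. This is a Jordan curve without cusps. Its exterior angles are $\Theta_2(X_0)-\Theta_1(X_0)-\pi$ at $X_0$ and $\pi-\theta_3$ at $a$. The two arcs together turn by $\Theta_1(X_0)-\Theta_2(X_0)+\theta_3$. The total is $0$, contrary to the theorem of turning tangents.

Thus $k_2x_0\le\Theta_2\le\Theta_1\le k_1x_0$ at $X_0$, by \eqref{angle-barrier}. This gives $x_0\le0$, and \eqref{safe} excludes $p=\ell/2$. It also gives $0\le\psi_j(X_0)\le\varepsilon$ for $j=1,2$.

Beyond $X_0$, the curve $\Gamma^j_{t_0}$ meets the line $x=0$ and later the line $x=\ell/2$. By \eqref{rough} and \eqref{gaps}, the function differentiated in \eqref{slope} is at least $-2\eta$ on the first line and at most $-3\eta$ on the second. Since $\psi_j<\pi$, there is a point $X_j$ beyond $X_0$ with $\psi_j(X_j)<0$. By \eqref{angle-barrier}, $\psi_j\ge0$ wherever $x\le0$, so $X_j$ lies in $\{x>0\}$.

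Lemma \ref{lem:sturm} shows that $\psi_j\le\psi_j(X_0)$ on the arc from $X_0$ to $X_j$. With \eqref{angle-barrier} we get $|\Theta_j|\le2\varepsilon$ on this arc, so it is a graph, as claimed. We also get $\ps\psi_j(X_0)\le0$. This means that $\px\Theta_1\ge k_1'$ and $\px\Theta_2\le k_2'$ at $X_0$. Since $\pt h_j=\sigma_j\px\Theta_j$, the two inequalities in \eqref{gap} follow from \eqref{closing} and \eqref{fine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $\mathcal G$ be the set of $p\in[-\ell/2,\ell/2]$ such that $T(p)>t_*$ and $\Gamma_t(p)$ is embedded for all $t\le t_*$. Embeddedness of admissible triods is stable under $C^1$ perturbations. By Proposition \ref{prop:local}, $\mathcal G$ is relatively open. We look for $p_*\notin\mathcal G$ such that
\begin{equation}\label{goal}
\Gamma_t(p_*)\text{ is embedded whenever }t\le t_*\text{ and }t<T(p_*).
\end{equation}
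By Lemma \ref{lem:contact}, the value $\ell/2$ satisfies \eqref{goal}. If $\ell/2\notin\mathcal G$, we take $p_*=\ell/2$. Otherwise we take $p_*=\inf\mathcal G$ and argue as follows.

For $p=-\ell/2$ and small $t$, the curves $\Gamma^1_t$ and $\Gamma^2_t$ are graphs near $x=0$. Their gap $g$ is initially positive for $x\neq0$, while $g(0,t)\le-c_2t$ by \eqref{fine}. So $g(\cdot,t)$ changes sign at some small positive time. This persists for nearby $p$. Hence $p_*>-\ell/2$, the triod $\Gamma_0(p_*)$ is embedded, and $p_*\notin\mathcal G$ by openness.

Suppose that \eqref{goal} fails at a time $t_0>0$, and let $g$ be as in Lemma \ref{lem:contact}. Consider the rectangle $Q$ given by the product of a small neighborhood of $[x_0,0]$ and a small neighborhood of $t_0$ in $[0,t_*]$. Take $p_n\in\mathcal G$ with $p_n\to p_*$. For large $n$ the corresponding gaps $g_n$ are defined on $Q$ and converge to $g$. They have no zeros, so $g$ does not take both signs on $Q$.

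By \eqref{gap}, $g(x_0,t)>0$ for $t$ slightly less than $t_0$. Thus $g\ge0$ on $Q$. In particular $c_2t_0\le w<c_2t_*$, so $t_0<t_*$. Then $Q$ contains times slightly larger than $t_0$, and at these times $g(x_0,t)<0$ by \eqref{gap}. This contradiction proves \eqref{goal}.

Since $p_*\notin\mathcal G$, property \eqref{goal} forces $T(p_*)\le t_*$. Assertion (ii) follows from \eqref{goal}, \eqref{uniform} and \eqref{angle-var}. If $Z$ were bounded along a sequence of times tending to $T(p_*)$, Proposition \ref{prop:local} would extend the flow. This proves (iii).
\end{proof}

\begin{remark}\label{rmk:W}
Take $(\Delta_1,\Delta_2,\Delta_3)=(2D/3,D/3,-D)$ at $t=0$ and let $D\to0$. Then $\sigma_1>\sigma_2$, and Taylor expansion gives
\[
\frac{2\pi}3-\theta_3\sim\frac{2\sigma_3-\sigma_1-\sigma_2}{\sqrt3\,\sigma(0)}\sim\frac{13}{9\sqrt3}(q-1),\qquad W\sim\frac8{\sqrt3}(q-1).
\]
The ratio of these quantities tends to $13/72>1/6$. The term $k_2\ell$ in \eqref{omega0} can be made arbitrarily small after $\alpha^0$ is fixed. Hence there are singular flows as in Theorem \ref{thm:blowup} which satisfy (a), (b) and $\omega(\Gamma_0)+W(\alpha^0)/6<2\pi/3$.
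\end{remark}

\end{document}
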